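\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cU}{\mathcal U}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\begin{center}
{\bf A holographic Hohenberg--Kohn theorem without analyticity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider the ideal Fermi gas in $\RR^d$ in a real, bounded, compactly
supported potential $v$. At positive temperature, for $d=2,3$, we prove that the
particle density on any open set in the exterior of the support determines $v$.
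For $d=2$ we prove the same for the ground state with positive Fermi energy. Thus
the holographic electron density theorem, previously available for Coulomb and
other analytic potentials, holds for this gas with no smoothness of $v$ at all.
The proofs start from the method by which Novikov (2024) recovers a radiation
solution from its imaginary part.
\end{abstract}

\section{Introduction}

We consider the Schr\"odinger operator
\begin{equation}\label{H}
H=-\Delta+v\quad\text{in }L^2(\RR^d),\qquad d=2,3,
\end{equation}
where
\begin{equation}\label{v}
v\in L^\infty(\RR^d)\ \text{is real-valued},\qquad v=0\ \text{on }\cU,
\end{equation}
and $\cU$ is an open connected set with bounded complement $K$.

The ideal Fermi gas with one-particle Hamiltonian $H$, chemical potential $\mu$
and temperature $1/\beta$ has the density
\begin{equation}\label{rho}
\rho_v(x)=F(H)(x,x),\qquad
F(\lambda)=\begin{cases}(1+e^{\beta(\lambda-\mu)})^{-1},&0<\beta<\infty,\\
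1_{(-\infty,\mu)}(\lambda),&\beta=\infty.\end{cases}
\end{equation}
Here $F(H)(x,y)$ is the integral kernel of $F(H)$, which is jointly continuous;
see Theorem B.7.1 of \cite{S1}. The parameters $\beta$, $\mu$ are fixed and known.

We study the following question: does $\rho_v$ on a small open set
$\cD\subset\cU$ determine $v$? We show that it does when $\beta<\infty$; see
Theorem~1. For $d=2$ we show that it also does when $\beta=\infty$ and $\mu>0$;
see Theorem~2. In particular, the Friedel oscillations \cite{Fr} around an
impurity in a planar Fermi sea determine the impurity.

The question comes from density functional theory. Hohenberg and Kohn \cite{HK}
showed that the ground state density, known everywhere, determines the external
potential. Mermin \cite{Me} extended this to positive temperature; see \cite{Ga}
for a rigorous treatment. Riess and M\"unch \cite{RM} and Mezey \cite{Mz} observed
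that for molecules an arbitrarily small piece of the density is enough. This is
known as the holographic electron density theorem. It rests on the analyticity of
the density away from the nuclei, proved in \cite{FHHS}. Its time-dependent
version also assumes analytic potentials; see Remark 2.5 of \cite{LLO}.

These arguments continue the density analytically from $\cD$ to the whole space.
Under (\ref{v}) no continuation into $K$ is possible in general. The variational
argument of \cite{HK} is of no help either, since it uses the density precisely
where the potential is unknown. As far as we know, no holographic theorem has been
available for non-analytic potentials in dimension $d\ge2$. For finite systems at
zero temperature such a theorem is false; see Example~1.

Regarded as an inverse problem, the question is not overdetermined. The data are
one real function of $d$ variables, and no source or frequency can be varied.

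Our starting point is the work of Novikov \cite{N2}, and its prototype \cite{N1}.
There a radiation solution of the Helmholtz equation is recovered on a ray from its
imaginary part. A two-point formula separates the leading outgoing term from its
complex conjugate, and the further terms are found by induction. In $\cU$ the
density perturbation is likewise the real part of an outgoing field, although this
field solves no Helmholtz equation. We carry the two-point argument over to it in
Proposition~1. At positive temperature this separates infinitely many complex
energies from one another. At zero temperature it gives only an Abel type identity,
which we then continue around the logarithmic branch point at zero energy.

We also use the following known ideas: the expansion of the Fermi function over its
poles \cite{Ma}; the high-energy Born limit \cite{Fa} and its version at complex
energies \cite{Kh}; and the treatment of $E$ and $1/\log E$ as independent small
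parameters in even dimensions \cite{V}, \cite{MS}.

Section 2 contains the statements and Section 3 the tools. The two theorems are
proved in Sections 4 and 5.

\section{Main results}

Let $v_1$, $v_2$ satisfy (\ref{v}) with the same $\cU$, and let $\cD\subset\cU$ be
a non-empty open set.

\begin{theorem}
Let $d=2$ or $d=3$, $0<\beta<\infty$ and $\mu\in\RR$. If $\rho_{v_1}=\rho_{v_2}$
on $\cD$, then $v_1=v_2$ almost everywhere.
\end{theorem}

\begin{theorem}
Let $d=2$, $\beta=\infty$ and $\mu>0$. If $\rho_{v_1}=\rho_{v_2}$ on $\cD$, then
$v_1=v_2$ almost everywhere.
\end{theorem}

The potentials may be large and may change sign. Bound states and zero-energy
resonances are allowed.

\begin{corollary}
In the setting of either theorem, $\rho_v$ on $\cD$ determines $F(H)$, and hence
$\rho_v$ on all of $\RR^d$. If $v$ satisfies (\ref{v}) and a self-consistent
equation $v=v^{ext}+W(\rho_v)$ with a known map $W$, then $\rho_v$ on $\cD$
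determines $v^{ext}$.
\end{corollary}

Indeed, $v$ is determined, and then so are $\rho_v$ and $W(\rho_v)$. This applies
to Hartree and Kohn--Sham \cite{KS} models in which the particles interact only
inside the sample $K$.

\begin{remark}
The proof of Theorem 2 uses only that $\rho_{v_1}-\rho_{v_2}=O(|x|^{-N})$ for every
$N$. So $v$ is already determined by the asymptotic expansion of the Friedel
oscillations at infinity.
\end{remark}

Theorem 2 fails for $\mu<0$, when the gas has finitely many particles.

\begin{example}
Let $v_1$ be smooth, with exactly one eigenvalue $E_0\le\mu$ of $-\Delta+v_1$,
where $E_0<\mu<0$. Let $\psi>0$ be the normalized eigenfunction. Take a non-zero
real $\chi\in C_0^\infty(\operatorname{int}K)$ with $\int\chi\psi^2=0$, and put
\[
\psi_\varepsilon=\psi\sqrt{1+\varepsilon\chi},\qquad
v_2=E_0+\Delta\psi_\varepsilon/\psi_\varepsilon .
\]
For small $\varepsilon\neq0$ the potential $v_2$ satisfies (\ref{v}), and $E_0$ is
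still the only eigenvalue below $\mu$. For $\beta=\infty$ we get
$\rho_{v_2}=\psi^2(1+\varepsilon\chi)$. Thus $\rho_{v_1}=\rho_{v_2}$ on $\cU$, but
$v_1\ne v_2$.
\end{example}

\begin{remark}
We do not settle the case $d=3$, $\beta=\infty$: the logarithmic branch point used
in Section 5 is absent there. We do not treat many-body interactions beyond
Corollary 1, and we make no claim about stability.
\end{remark}

\section{Preliminaries}

We fix $a\ge1$ such that $K\subset B_a=\{|y|<a\}$, and put
$\langle f,g\rangle=\int_{B_a}fg\,dy$. Square roots are principal unless stated
otherwise, and $k=\sqrt E$. Let
\[
E_n=\mu+i\pi(2n+1)/\beta,\qquad k_n=\sqrt{E_n},\qquad n\ge0 .
\]
We write $\mathcal E=\{E_n\}$ if $\beta<\infty$. If $\beta=\infty$, we assume
$\mu>0$ and write $\mathcal E=\{\mu+it:t\ge0\}$.

\subsection{The resolvent}

For $\Im E>0$ the kernel of $R_0(E)=(-\Delta-E)^{-1}$ is $G(x-y;E)$, where
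\[
G(x;E)=\tfrac i4H_0^{(1)}(k|x|)\ \ (d=2),\qquad
G(x;E)=\frac{e^{ik|x|}}{4\pi|x|}\ \ (d=3).
\]
Uniformly in $E\in\mathcal E$,
\begin{equation}\label{Gest}
|G(x;E)|\le C|x|^{-(d-1)/2}e^{-|x|\Im k}.
\end{equation}

Let $G(E)$ be the Hilbert--Schmidt operator with this kernel in $L^2(B_a)$. The
operator $1+G(E)v_j$ is invertible for $\Im E>0$. By Rellich's theorem and unique
continuation it is also invertible for $E>0$, and $H_j=-\Delta+v_j$ has no positive
eigenvalues; see \cite{CK} and Chapter XIV of \cite{Ho}. Therefore
\begin{equation}\label{T}
T_j(E)=v_j\bigl(1+G(E)v_j\bigr)^{-1},\qquad T=T_1-T_2,
\end{equation}
are holomorphic in the upper half-plane and across the positive half-axis. For
$\Im E>0$ and $R_j=(H_j-E)^{-1}$ we have
\[
R_j=R_0-R_0T_jR_0,\qquad T_j=v_j-v_jR_jv_j .
\]
In particular, $T=1_KT1_K$, and $\|T(E)\|$ is bounded on $\mathcal E$. For
$x\in\cU$ the kernel of $R_1-R_2$ on the diagonal equals
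\begin{equation}\label{D}
D(x;E)=-\langle G(x-\cdot\,;E),\,T(E)\,G(x-\cdot\,;E)\rangle .
\end{equation}

\subsection{The density in the exterior region}

\begin{lemma}\label{dens}
The function $\delta\rho=\rho_{v_1}-\rho_{v_2}$ is real-analytic in $\cU$, and there
\begin{align}
\delta\rho(x)&=-\frac2\beta\Re\sum_{n\ge0}D(x;E_n),&&\beta<\infty,\label{d1}\\
\delta\rho(x)&=-\frac1\pi\Re\int_0^\infty D(x;\mu+it)\,dt,&&\beta=\infty.\label{d2}
\end{align}
For $s\ge3a$ and $|\omega|=1$, these formulas may be integrated over the hyperplane
$x\cdot\omega=s$ under the sum or integral sign.
\end{lemma}

\begin{proof}
For real $\lambda$ (with $\lambda\ne\mu$ in the second case) we have, respectively,
\[
F(\lambda)=\frac12-\frac2\beta\sum_{n\ge0}\Re\frac1{\lambda-E_n},\qquad
F(\lambda)=\frac12-\frac1\pi\int_0^\infty\Re\frac{dt}{\lambda-\mu-it}.
\]
The partial sums and integrals are uniformly bounded. So these identities hold for
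$H_j$ in the strong sense. Subtract them for $j=1,2$. By (\ref{Gest}), the
resulting sum or integral of kernels converges locally uniformly on
$\cU\times\cU$. This gives (\ref{d1}) and (\ref{d2}).

Let $x$ lie in a small complex neighbourhood of a point of $\cU$, and let $y\in K$.
Then $r=(\sum_l(x_l-y_l)^2)^{1/2}$ is bounded away from zero, and
$|\arg r|\le\pi/8$. Since $\arg k\to\pi/4$ along $\mathcal E$, we have
$\Im(kr)\ge c|k|$ for large $|k|$. Hence the sum and the integral converge uniformly
in this neighbourhood, which proves analyticity.

Finally, $|D(x;E)|\le C|x|^{1-d}e^{-2(|x|-a)\Im k}$ for $|x|\ge3a$. The sum or
integral of this bound is $O(|x|^{-d})$, so Fubini's theorem applies on the
hyperplane.
\end{proof}

\subsection{An averaged scattering amplitude}

For $|\omega|=1$ and $\zeta\in\CC$, let
\begin{equation}\label{A}
A(E,\zeta,\omega)=\mathop{\rm mean}_{e\perp\omega,\ |e|=1}
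\bigl\langle e^{-i(\zeta\omega+qe)\cdot y},\,T(E)\,e^{-i(\zeta\omega-qe)\cdot y}
\bigr\rangle,\qquad q^2=E-\zeta^2 .
\end{equation}
The right-hand side is even in $q$. So $A$ is entire in $\zeta$, and holomorphic in
$E$ wherever $T$ is. Moreover,
\begin{gather}
A(E,-\zeta,-\omega)=A(E,\zeta,\omega),\label{sym}\\
|A(E,\zeta,\omega)|\le C\|T(E)\|\,e^{2a(|\Im\zeta|+|\Im q|)}.\label{Aest}
\end{gather}

\begin{lemma}\label{born}
For real $\zeta$,
\[
\lim_{t\to+\infty}A(\mu+it,\zeta,\omega)=\int e^{-2i\zeta\omega\cdot y}(v_1-v_2)(y)\,dy .
\]
\end{lemma}

\begin{proof}
Take $q=k+O(|k|^{-1})$. The contribution of $T_j$ to the bracket in (\ref{A}) is
\[
\bigl\langle e^{-i\zeta\omega\cdot y},\,v_j(1+G_qv_j)^{-1}e^{-i\zeta\omega\cdot y}\bigr\rangle,
\]
where $G_q$ has the kernel $e^{-iqe\cdot z}G(z;E)$, $z=x-y$. By (\ref{Gest}),
\[
\|G_q\|\le C\int_{|z|<2a}|z|^{-(d-1)/2}e^{-(|z|-e\cdot z)\Im k}\,dz .
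\]
The integral does not depend on $e$, and it tends to zero as $\Im k\to+\infty$.
\end{proof}

\subsection{Integrals over hyperplanes}

Fix $\omega$, and put
\[
P(s,E)=\int_{x\cdot\omega=s}D(x;E)\,dx,\qquad \alpha=\frac{d-3}2 .
\]

\begin{lemma}\label{radon}
There are non-zero constants $c_1,c_2$, depending only on $d$, such that for
$\Im E>0$ and $s\ge3a$,
\begin{align}
P(s,E)&=c_1\int_0^\infty u^\alpha A(E,\zeta,\omega)\frac{e^{2i\zeta s}}{\zeta^2}\,du,
&&\zeta=\sqrt{E-u},\label{P1}\\
P(s,E)&=c_2\int_0^\infty u^\alpha A(E,\zeta,\omega)\frac{e^{2i\zeta s}}{\zeta^2}\,du,
&&\zeta=\sqrt{E+iu}.\label{P2}
\end{align}
\end{lemma}

\begin{proof}
For $x\cdot\omega>y\cdot\omega$ we have the plane wave representation
\[
G(x-y;E)=(2\pi)^{1-d}\int_{\omega^\perp}\frac i{2\zeta}\,
e^{i(\zeta\omega+p)\cdot(x-y)}dp,\qquad\zeta=\sqrt{E-|p|^2}.
\]
By (\ref{D}) and Parseval's identity on the hyperplane,
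\[
P(s,E)=(2\pi)^{1-d}\int_{\omega^\perp}\frac{e^{2i\zeta s}}{4\zeta^2}
\bigl\langle e^{-i(\zeta\omega+p)\cdot y},T(E)e^{-i(\zeta\omega-p)\cdot y}\bigr\rangle dp .
\]
Polar coordinates with $u=|p|^2$ give (\ref{P1}). In the quadrant
$-\pi/2\le\arg u\le0$ we have $\Im(E-u)>0$, $|q|=|u|^{1/2}$ and
$\Im\zeta\ge(|u|/2)^{1/2}-C$. By (\ref{Aest}) the integrand is
$O(e^{-c|u|^{1/2}})$ at infinity there. Rotating the ray of integration to the
negative imaginary axis gives (\ref{P2}).
\end{proof}

\subsection{The two-point argument}

The next statement is a version of Proposition 1 and Subsection 4.1 of \cite{N2}
for continuous superpositions of outgoing exponentials.

\begin{proposition}\label{two}
Let $\Im Z_0>0$ or $Z_0>0$, and let $\zeta_0=\sqrt{Z_0}$, $\gamma>-1$. Let $\phi$ be
holomorphic near $Z_0$ and continuous on the ray $Z_0+i[0,\infty)$, with
$|\phi(Z)|\le Ce^{C|Z|^{1/2}}$ on this ray. For large $s$ put
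\[
\Psi(s)=\int_0^\infty u^\gamma\phi(Z_0+iu)\,e^{2is\sqrt{Z_0+iu}}\,du .
\]
If $\Re\Psi(s)=O(s^{-N}e^{-2s\Im\zeta_0})$ as $s\to+\infty$ for every $N$, then
$\phi\equiv0$ near $Z_0$.
\end{proposition}

\begin{proof}
Suppose that $\phi(Z_0+iu)=bu^m+O(u^{m+1})$ with $b\ne0$. Put
$\kappa=\Re\zeta_0>0$. We have
\[
2i\sqrt{Z_0+iu}=2i\zeta_0-u/\zeta_0+O(u^2),\qquad
\Im\sqrt{Z_0+iu}\ge\Im\zeta_0+c\min(u,\sqrt u).
\]
Substituting $u=u'/s$ and using dominated convergence, we find
\[
\Psi(s)=e^{2i\zeta_0s}s^{-\gamma-m-1}(f+o(1)),\qquad
f=b\,\Gamma(\gamma+m+1)\,\zeta_0^{\gamma+m+1}\ne0 .
\]
So $I(s)=s^{\gamma+m+1}e^{2s\Im\zeta_0}\Re\Psi(s)$ satisfies
\[
2I(s)=e^{2i\kappa s}f+e^{-2i\kappa s}\bar f+o(1).
\]
Writing this at the two points $s$ and $s+\pi/(4\kappa)$ and solving for $f$ gives
\[
f=e^{-2i\kappa s}\Bigl(I(s)-iI\bigl(s+\tfrac\pi{4\kappa}\bigr)\Bigr)+o(1).
\]
But $I(s)\to0$ by assumption, so $f=0$. This is a contradiction.
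\end{proof}

\section{Proof of Theorem 1}

By Lemma \ref{dens} and the connectedness of $\cU$, $\delta\rho=0$ in $\cU$. Hence,
for each $\omega$,
\begin{equation}\label{sum}
\Re\sum_{m\ge0}P(s,E_m)=0,\qquad s\ge3a .
\end{equation}
We prove by induction on $n$ that
\begin{equation}\label{ind}
A(E_n,\zeta,\omega)=0\quad\text{for all }\zeta\in\CC .
\end{equation}

Suppose that (\ref{ind}) holds for all smaller indices. Then $P(s,E_m)=0$ for
$m<n$. To estimate the terms with $m>n$, note that
$\Im\sqrt Z=((|Z|-\Re Z)/2)^{1/2}$ for $\Im Z>0$. Therefore $\Im k_m$ is strictly
increasing in $m$, and for $u\ge0$
\[
\Im\sqrt{E_m-u}\ge\Im k_m,\qquad \Im\sqrt{E_m-u}\ge c\,(m+1+u)^{1/2}.
\]
In (\ref{P1}) the number $q=\sqrt u$ is real. So (\ref{Aest}) gives
\[
\sum_{m>n}|P(s,E_m)|\le Ce^{-2(s-a-1)\Im k_{n+1}}
\sum_{m>n}\int_0^\infty u^\alpha e^{-2c(m+1+u)^{1/2}}du ,
\]
and the last sum is finite. Thus (\ref{sum}) implies
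\[
\Re P(s,E_n)=O(e^{-2s\Im k_{n+1}}).
\]
In view of (\ref{P2}), Proposition \ref{two} applies with $Z_0=E_n$, $\gamma=\alpha$
and $\phi(Z)=c_2A(E_n,\sqrt Z,\omega)/Z$. Hence $A(E_n,\zeta,\omega)=0$ for $\zeta$
near $k_n$. Since $A$ is entire in $\zeta$, (\ref{ind}) follows.

Now take $\zeta$ real and let $n\to\infty$ in (\ref{ind}). By Lemma \ref{born}, the
Fourier transform of $v_1-v_2$ vanishes. Theorem 1 is proved.

\section{Proof of Theorem 2}

In this section $d=2$ and $\alpha=-1/2$.

\subsection{An Abel type identity}

As in Section 4, $\delta\rho=0$ in $\cU$, and so
$\Re\int_0^\infty P(s,\mu+it)\,dt=0$ for $s\ge3a$. Insert (\ref{P2}) and put
$Y=t+u$, $Z=\mu+iY$. The double integral converges absolutely by (\ref{Aest}), and
\begin{gather*}
\int_0^\infty P(s,\mu+it)\,dt=c_2\int_0^\infty Y^{1/2}\,\frac{\sigma(Z)}Z\,e^{2is\sqrt Z}\,dY,\\
\sigma(Z)=\int_0^1(1-\xi)^{-1/2}A\bigl(\mu+\xi(Z-\mu),\sqrt Z,\omega\bigr)\,d\xi .
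\end{gather*}
The function $\sigma$ is holomorphic near $(0,\mu]$. By Proposition \ref{two} with
$Z_0=\mu$ and $\gamma=1/2$, it vanishes near $\mu$, and hence on $(0,\mu]$. That is,
for all $\omega$,
\begin{equation}\label{abel}
\int_Z^\mu(E-Z)^{-1/2}A(E,\sqrt Z,\omega)\,dE=0,\qquad0<Z<\mu .
\end{equation}

Since $A$ depends on $Z$, this is not an ordinary Abel equation, and it cannot be
inverted directly. We shall deduce $A\equiv0$ from the way in which $T$ depends on
$\log E$.

\subsection{The logarithm as an independent variable}

The series for $H_0^{(1)}$ shows that $G(E)=G(E,\log E-i\pi)$, where
\[
G(E,\tau)=Q(E)-\frac\tau{4\pi}J(E),\qquad (E,\tau)\in\CC^2 .
\]
Here $J(E)$ has the kernel $J_0(k|x-y|)$. Both $Q$ and $J$ are entire functions with
Hilbert--Schmidt values, and their kernels are symmetric, and real for real $E$. We
define $T_j(E,\tau)$, $T(E,\tau)$ and $A(E,\tau;\zeta,\omega)$ by (\ref{T}) and
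(\ref{A}) with $G(E,\tau)$ in place of $G(E)$. Property (\ref{sym}) is preserved.

We use the following fact; see Chapter 9 of \cite{S2}. If $X$ is a holomorphic
family of Hilbert--Schmidt operators, then $\det_2(1+X)$ and
$\det_2(1+X)(1+X)^{-1}$ are holomorphic, and $\det_2(1+X)=0$ exactly when $1+X$ is
not invertible. Thus
\[
\Phi(E,\tau)={\det}_2(1+G(E,\tau)v_1)\,{\det}_2(1+G(E,\tau)v_2)
\]
and $\Phi T$ are entire.

\begin{lemma}\label{real}
Let $E>0$.
\begin{itemize}
\item[(a)] The zeros of $\Phi(E,\cdot)$ are real.
\item[(b)] The poles of $\tau\mapsto A(E,\tau;\zeta,\omega)$ are simple.
\item[(c)] If this function has no poles for any $\zeta,\omega$, then it vanishes
for all $\tau,\zeta,\omega$.
\end{itemize}
\end{lemma}

\begin{proof}
Define $\cF:L^2(B_a)\to L^2(\mathbb S^1)$ by
$\cF\varphi(\theta)=(2\pi)^{-1/2}\langle e^{-ik\theta\cdot y},\varphi\rangle$. Then
$J(E)=\cF^*\cF$. Let $\Im\tau\ne0$, and suppose that
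\[
\psi+G(E,\tau)\varphi=\cF^*g,\qquad\varphi=v_j\psi .
\]
Take the Hermitian product with $\varphi$. Since $v_j$ is real and $Q(E)$ is
self-adjoint, the imaginary part gives
$|\Im\tau|\,\|\cF\varphi\|^2\le4\pi\|g\|\,\|\cF\varphi\|$.

If $g=0$, then $J(E)\varphi=0$. So $\psi+G(E)v_j\psi=0$, and $\psi=0$. This proves
(a). For general $g$ we obtain
\begin{equation}\label{diss}
\|S(\tau)\|\le8\pi/|\Im\tau|,\qquad S(\tau)=\cF\,T(E,\tau)\,\cF^* .
\end{equation}

For $\zeta\in[-k,k]$ the vectors $p_\pm=\zeta\omega\pm qe$ are real and have length
$k$. Every pair of such vectors arises in this way. As $T$ is symmetric, the two
terms of the mean in (\ref{A}) are equal. Hence $A/(2\pi)$ is the kernel of
$S(\tau)$ at $(p_+/k,-p_-/k)$. By (\ref{diss}) the poles of $S$ are simple. The
Laurent coefficients of $A$ are entire in $\zeta$, so (b) follows for all $\zeta$.

In case (c), $S$ is entire. On the circle $|\tau|=R$ we have
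$|\tau^2-R^2|=2R|\Im\tau|$, and therefore $\|(\tau^2-R^2)S(\tau)\|\le16\pi R$. The
maximum principle and the limit $R\to\infty$ give $S\equiv0$. So $A=0$ for
$\zeta\in[-k,k]$, and then for all $\zeta$.
\end{proof}

\begin{lemma}\label{small}
There are integers $M,p\ge1$ and $\varepsilon>0$ with the following property. In the
variables
\[
w=1/\tau,\qquad\eta=E\tau^M,
\]
we have $\Phi\ne0$ for $0<|w|,|\eta|<\varepsilon$, and $(\eta w)^pT$ extends
holomorphically to $|w|,|\eta|<\varepsilon$.
\end{lemma}

\begin{proof}
Write $J(E)=\langle1,\cdot\rangle1+EJ_1(E)$, and put $\nu=E\tau$, so that $E=\nu w$.
Then
\[
1+G(E,\tau)v_j=X_j-\frac{\langle v_j,\cdot\rangle1}{4\pi w},\qquad
X_j=1+Q(\nu w)v_j-\frac\nu{4\pi}J_1(\nu w)v_j .
\]
This is the Schur complement in the operator
\[
\mathcal M_j=\begin{pmatrix}X_j&1\\ \langle v_j,\cdot\rangle&4\pi w\end{pmatrix}
\quad\text{on }L^2(B_a)\oplus\CC ,
\]
which is entire in $(\nu,w)$ and differs from the identity by a Hilbert--Schmidt
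operator. For $w\ne0$, the operator $1+Gv_j$ is invertible if and only if
$\mathcal M_j$ is, and its inverse is the upper left block of $\mathcal M_j^{-1}$.

Hence $\delta=\det_2\mathcal M_1\det_2\mathcal M_2$ and $\delta\,T$ are entire in
$(\nu,w)$. Also $\delta\not\equiv0$, by Lemma \ref{real}(a). So we can write
\[
\delta=\nu^m\bigl(w^lh(w)+\nu g(\nu,w)\bigr),\qquad h(0)\ne0,
\]
with entire $h$ and $g$. The substitution $\nu=\eta w^{l+1}$ gives
\[
\delta=\eta^mw^{m(l+1)+l}\bigl(h(w)+\eta wg\bigr).
\]
The last factor does not vanish near $\eta=w=0$. This proves the lemma with $M=l+2$.
\end{proof}

For $c\in\CC$ we put
\[
b_c(E,\zeta)=A(E,\log E+c;\zeta,\omega),
\]
where $E$ lies on the Riemann surface of the logarithm. By Lemma \ref{small},
$\Phi(E,\log E+c)\ne0$ if $|\arg E|\le3\pi$ and $|E|$ is small enough, depending on
$c$. Consequently $b_c$ is meromorphic in $E$, and its poles lie in a discrete set
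that does not depend on $\zeta$ or $\omega$. The amplitude in (\ref{abel}) is
$b_{-i\pi}$.

\subsection{A loop identity}

Let $\Lambda$ be the path that goes from $1$ to $2$ along the real axis, once
counterclockwise around $|z|=2$, and back to $1$. Along $\Lambda$ we continue
$\arg z$ and $\arg(z-1)$ from the initial value $0$. Put
\[
\Xi(\zeta,L)=\int_\Lambda(z-1)^{-1/2}A(\zeta^2z,\,L+\log z;\,\zeta,\omega)\,dz .
\]

\begin{proposition}\label{loop}
Assume (\ref{abel}). For every $c\in\CC$ and all sufficiently small $\zeta>0$,
\begin{equation}\label{Xi}
\Xi(\zeta,\log\zeta^2+c)=0 .
\end{equation}
\end{proposition}

\begin{proof}
First let $c=-i\pi$. Choose $r\in(0,\mu)$ such that $b_c$ has no poles in the sector
$\Sigma=\{0<|E|\le r,\ |\arg E|\le3\pi\}$. For $Z$ in the interior of $\Sigma$,
consider
\begin{equation}\label{cont}
\int_Z^\mu E^{-1/2}(1-Z/E)^{-1/2}\,b_c(E,Z^{1/2})\,dE .
\end{equation}
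Here $E^{1/2}$ and $Z^{1/2}$ are taken on the Riemann surface. The path runs from
$Z$ to $r$ within $\Sigma\cap\{|E|>|Z|\}$, and then along the positive axis. The
integral is holomorphic in $Z$, as one sees by putting $E=Zz$ on an initial radial
piece of the path. By (\ref{abel}) it vanishes identically, for every $\omega$.

Take $0<Z<r/2$, and replace $(Z,\omega)$ by $(e^{2\pi i}Z,-\omega)$ in (\ref{cont}).
Then $Z^{1/2}$ changes sign, and by (\ref{sym}) the integrand stays the same. So the
integral of this integrand from $Z$ to $e^{2\pi i}Z$ along $Z\Lambda$ is zero. This
is (\ref{Xi}) for $c=-i\pi$.

To pass to other $c$, put $w'=1/L$ and $\eta'=\zeta L^M$. For $z\in\Lambda$, the
variables of Lemma~\ref{small} at the point $(\zeta^2z,L+\log z)$ are
\[
w=\frac{w'}{1+w'\log z},\qquad\eta=\eta'^2w'^Mz\,(1+w'\log z)^M ,
\]
and $\zeta=\eta'w'^M$. By that lemma, for some integer $p'$ the function
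$\Theta=(\eta'w')^{p'}\Xi$ is holomorphic near $\eta'=w'=0$.

On each curve $L=\log\zeta^2+c$, as $\zeta\downarrow0$, we have
\[
w'\to0,\qquad\eta'\ne0,\qquad\eta'=O(|w'|^N)\ \text{ for every }N .
\]
If $\Theta\not\equiv0$, then $\Theta=\eta'^m(w'^lh(w')+O(\eta'))$ with $h(0)\ne0$.
Such a function does not vanish on these curves for small $\zeta$, contrary to the
case $c=-i\pi$. Hence $\Theta\equiv0$, and (\ref{Xi}) holds for all $c$.
\end{proof}

\subsection{Vanishing of residues}

\begin{proposition}\label{res}
Assume (\ref{abel}). Let $c\in\RR$ and $E_*>0$. If $b_c(\cdot,\zeta)$ has at most a
simple pole at $E_*$ for every $\zeta$, then its residue there is zero for every
$\zeta$.
\end{proposition}

\begin{proof}
Choose $r>0$ so small that $4r<E_*$, that $b_c$ has no poles in
$\{0<|E|\le4r,\ 0\le\arg E\le2\pi\}$, and that (\ref{Xi}) holds for $\zeta^2<2r$.

Let $r<Z<2r$. In the domain $0<\arg E<2\pi$ the function $(E-Z)^{-1/2}$ is
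holomorphic, with $0<\arg(E-Z)<2\pi$. So we may deform $Z\Lambda$ into the segment
from $Z$ to $r$, the circle $|E|=r$, and the segment from $e^{2\pi i}r$ to
$e^{2\pi i}Z$. On the new path $(E-Z)^{-1/2}=-i(Z-E)^{-1/2}$, with the principal
branch on the right. Therefore (\ref{Xi}) becomes
\begin{equation}\label{key}
\int_r^Z\frac{b_c(E,\sqrt Z)-b_{c+2\pi i}(E,\sqrt Z)}{(Z-E)^{1/2}}\,dE
=\int_{\substack{|E|=r\\ 0\le\arg E\le2\pi}}\frac{b_c(E,\sqrt Z)}{(Z-E)^{1/2}}\,dE .
\end{equation}
The right-hand side is holomorphic for $\Re Z>r$. By Lemma \ref{real}(a),
$b_{c+2\pi i}$ has no poles on the positive axis.

We continue (\ref{key}) analytically in $Z$ along two paths close to the positive
axis, on which $\Re Z$ is strictly increasing. Both paths pass above the finitely
many possible poles in $(r,E_*)$. One passes above $E_*$, and the other below it.
The left-hand side is continued by integrating along the same path. There
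$\Re(Z-E)>0$, so the square root remains principal.

For real $Z$ slightly larger than $E_*$, the difference of the two continued
identities is
\[
2\pi i\,(Z-E_*)^{-1/2}\mathop{\rm Res}_{E=E_*}b_c(E,\sqrt Z)=0 .
\]
The residue is an entire function of $\zeta$ that vanishes on an interval. Hence it
vanishes identically.
\end{proof}

\subsection{End of the proof}

Consider the complex curve $\mathcal Z=\{\Phi=0\}$. Call a point of $\mathcal Z$
with $E>0$ exceptional if it is a singular point of $\mathcal Z$, or a critical
point on $\mathcal Z$ of one of the functions $E$ and $\tau-\log E$.

Neither function is constant on a branch of $\mathcal Z$ through such a point.
Indeed, $\Phi(E,\cdot)\not\equiv0$ for $E>0$ by Lemma \ref{real}(a), and
$\Phi(E,\log E+c)\not\equiv0$ by Lemma \ref{small}. Hence the exceptional points are
isolated, and there are at most countably many of them.

Fix $E_*>0$ that is not the first coordinate of an exceptional point. Let $\tau_*$
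be any zero of $\Phi(E_*,\cdot)$; it is real by Lemma \ref{real}(a). Near
$(E_*,\tau_*)$ the curve $\mathcal Z$ is a graph $\tau=\chi(E)$ with
$\chi'(E_*)\ne1/E_*$. So, near this point,
\[
A(E,\tau;\zeta,\omega)=\sum_{j=1}^n\frac{a_j(E,\zeta,\omega)}{(\tau-\chi(E))^j}
+\text{a holomorphic function},
\]
where the $a_j$ are holomorphic in $E$ and entire in $\zeta$. By Lemma
\ref{real}(b), the $a_j$ with $j\ge2$ vanish for real $E$, and hence identically.

Take the real number $c=\tau_*-\log E_*$. Then $b_c$ has at most a simple pole at
$E_*$, with residue
\[
\frac{a_1(E_*,\zeta,\omega)}{1/E_*-\chi'(E_*)} .
\]
By Proposition \ref{res}, $a_1(E_*,\zeta,\omega)=0$ for all $\zeta$ and $\omega$.
Since $\tau_*$ was arbitrary, $A(E_*,\cdot\,;\zeta,\omega)$ has no poles. By Lemma
\ref{real}(c) it vanishes, in particular at $\tau=\log E_*-i\pi$.

Thus the amplitude (\ref{A}) vanishes for all but countably many $E>0$. By
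analyticity it vanishes for $\Im E>0$, and Lemma \ref{born} gives $v_1=v_2$.
Theorem 2 is proved.

\end{document}
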